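# Star and acyclic 3-colouring of graphs of bounded diameter: the exact thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Star 3-Colouring is polynomial-time solvable on graphs of diameter at most 5 and NP-complete on graphs of diameter at most 6. We also prove that Acyclic 3-Colouring is polynomial-time solvable on graphs of diameter at most 3. This settles all five cases left open by Brause, Golovach, Martin, Ochem, Paulusma and Smith. It completes the classification of both problems for every number of colours and every bound on the diameter.

## 1. Introduction

Graphs are finite and simple, and n denotes the number of vertices. Paths need not be induced. A proper colouring is *acyclic* if no cycle is 2-coloured. It is a *star colouring* if no path on four vertices is 2-coloured.

**Previous results.** Brause, Golovach, Martin, Ochem, Paulusma and Smith [3] studied Acyclic k-Colouring and Star k-Colouring on graphs of diameter at most d. Both problems are easy if k ≤ 2 or d = 1, and both are NP-complete if k ≥ 4 and d ≥ 2. For k = 3 they proved the following.

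| Problem | Polynomial | NP-complete | Left open |
|---|---|---|---|
| Star 3-Colouring | d ≤ 3 | d ≥ 8 | d = 4, 5, 6, 7 |
| Acyclic 3-Colouring | d ≤ 2 | d ≥ 4 | d = 3 |

The star colouring algorithm for d = 3 is their main result. To our knowledge, none of these bounds has been improved since. For comparison, ordinary 3-Colouring is NP-complete for d = 3 [6]; see [5] for recent work on that problem.

**New results.** We settle all five open cases.

**Theorem 1.** *Star 3-Colouring is polynomial-time solvable on graphs of diameter at most 5.*

**Theorem 2.** *Star 3-Colouring is NP-complete on graphs of radius at most 3, and hence on graphs of diameter at most 6.*

**Theorem 3.** *Acyclic 3-Colouring is polynomial-time solvable on graphs of diameter at most 3.*

Together with [3], these give two complete dichotomies.

**Corollary.** *Fix k ≥ 3 and d ≥ 2. On graphs of diameter at most d:*

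- *Star k-Colouring is in P if k = 3 and d ≤ 5, and is NP-complete otherwise.*
- *Acyclic k-Colouring is in P if k = 3 and d ≤ 3, and is NP-complete otherwise.*

Both algorithms are deterministic. Their exponents are large absolute constants, which we have not optimised.

**Methods.** For Theorem 1 we guess one representative of each local colour pattern. Every other occurrence of the pattern is joined to its representative by a short path, and such a path has very few possible colourings. After one further, extremal, choice of representatives, the problem reduces to 2-SAT.

The description of star colourings by orientations goes back to [1, 7]. Labelling each edge by its missing colour is the idea behind the edge-extension of [3]. Reducing colouring with two-element lists to 2-SAT is classical [4].

For Theorem 3 we show that yes-instances have treewidth O(log n). We then apply the Feedback Vertex Set algorithm of [2].

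## 2. Local properties of star 3-colourings

Let c be a proper colouring with colours 1, 2, 3. The *label* λ(uv) of an edge uv is the colour different from c(u) and c(v).

For adjacent u and v, write **u → v** if v is the only neighbour of u with colour c(v). We then call v an *out-neighbour* of u. Both u → v and v → u may hold. A *leaf* is a vertex of degree 1.

**Lemma 4.** *A proper colouring is a star colouring if and only if every edge uv satisfies u → v or v → u. In a star 3-colouring the following hold.*

*(a) If u → v and w ≠ v is a neighbour of u, then c(w) = λ(uv) and λ(uw) = c(v).*

*(b) Every vertex has at most two out-neighbours. A vertex of degree other than 2 has at most one.*

*(c) If u → v, deg u ≠ 2, and uwm is a path with w ≠ v, then c(m) = c(v).*

*(d) If xpqt is a walk with q ≠ x and t ≠ p, then λ(xp) ≠ λ(qt).*

*Proof.* An edge uv satisfies neither u → v nor v → u exactly when it is the middle edge of a 2-coloured path on four vertices. This proves the first statement.

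Part (a) holds because c(w) differs from both c(u) and c(v). For (b), two out-neighbours of u use both colours other than c(u), so u has no further neighbour.

In (c), w is not an out-neighbour of u, by (b). Hence w → u, and (a) gives c(m) = λ(uw) = c(v).

In (d), equal labels would give c(x) = c(q) and c(p) = c(t). Then neither p → q nor q → p would hold. ∎

We often use the following consequence:

> (∗) If uvw is a path and c(u) = c(w), then u → v and w → v, and neither u nor w is an out-neighbour of v.

**Lemma 5.** *In a star 3-colouring, consider a path of length at most 5 whose two ends have colour 1 and whose second vertex has colour 2. Its colour sequence is one of*

121, 1231, 12321, 12131, 121321, 123121.

*Proof.* The only other proper sequences are 12121, 121231, 123131 and 123231. Each has four consecutive entries that use only two colours. ∎

## 3. Star 3-colouring in diameter 5

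Let G = (V, E) have diameter at most 5 and at least three vertices. Suppose that G has a star 3-colouring, and fix one, c.

We describe a polynomial-time procedure that receives O(log n) bits of *advice* about c and outputs a star 3-colouring of G. This suffices for Theorem 1. Indeed, we can run the procedure on each of the polynomially many advice strings, abandon any run in which a step cannot be carried out, and check every output. Thus only correct advice needs to be analysed.

Below, "compute" means compute in polynomial time from G and the advice.

### 3.1 The first part of the advice

To *expose* a vertex z means to be told c(z), the out-neighbours of z and their colours, and one arbitrary neighbour of z and its colour. To make z a *hub* means to expose z and all its out-neighbours. By Lemma 4(b), this takes O(log n) bits.

We choose hubs as follows.

- **(H1)** For each ordered pair (i, j) of distinct colours, choose vertices x₀ → p₀ with deg x₀ ≠ 2, c(x₀) = i and c(p₀) = j, if they exist. Make x₀ and p₀ hubs.
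- **(H2)** The *type* of a vertex of degree 2 consists of its colour and the multiset of colours of its neighbours. For each type that occurs, choose one vertex of that type and make both its neighbours hubs.

There are at most 30 hubs. We declare some colours *known* and some edges *marked*.

- **(K1)** Every colour given in an exposure is known.
- **(K2)** If u is exposed, deg u ≠ 2, u → v, and uwm is a path with w ≠ v, then c(m) is known. It equals c(v) by Lemma 4(c).
- **(K3)** An edge is marked if the colours of both its ends are known.
- **(K4)** If z is exposed and t is a neighbour but not an out-neighbour of z, then every edge tq with q ≠ z is marked. Its label is c(z), since t → z.

We can compute all known colours and the labels of all marked edges. A vertex is *covered* if it is incident with a marked edge. A *link* is an uncovered vertex of degree 2.

**Lemma 6.** *Let z be a hub and ztq a path. Then tq is marked, or all other edges at q are marked. Moreover, every vertex of degree at least 2 within distance 2 of a hub is covered.*

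*Proof.* If t is not an out-neighbour of z, apply (K4). Otherwise t is exposed. In that case, if t → q then tq is marked by (K3), and if not then (K4) marks all other edges at q.

This also proves the second statement for distance 2. A neighbour t of z of degree at least 2 is covered by (K3) if z → t, and by (K4) otherwise. Finally, z is covered by (K3). ∎

A *dart* is an ordered pair (x, p) of adjacent vertices. Define the computable sets

- Γ(p) = {λ(e) : e is a marked edge incident with p},
- B(x, p) = {λ(qt) : xpqt is a walk, q ≠ x, t ≠ p, and qt is marked}.

By the definition of labels and Lemma 4(d),

$$c(p)\notin\Gamma(p)\qquad\text{and}\qquad \lambda(xp)\notin B(x,p). \tag{1}$$

Call (x, p) *supported* if

$$c(p)\in B(x,p)\qquad\text{or}\qquad \lambda(xp)\in\Gamma(p).$$

This property depends on c and is used only in the analysis.

Call (x, p) *direct* if one of the following computable conditions holds.

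- **(D1)** c(p) is known.
- **(D2)** Some edge xw with w ≠ p is marked.
- **(D3)** deg x ≠ 2, and there is a path xwm with w ≠ p and c(m) known.

By Lemma 4(a) and (c), for every direct dart we can compute a colour β such that

$$x\to p\quad\text{implies}\quad c(p)=\beta. \tag{2}$$

### 3.2 Comparing a vertex with its representative

**Lemma 7.** *Let v₀v₁…vₗ be a path in which v₁ is a hub, and put x = vₗ and p = vₗ₋₁. If the colour sequence is 12321, 12131, 121321 or 123121, then (x, p) is supported. In the case 12321, the edge xp is marked.*

*Proof.* We check the four sequences.

- **12321.** By (∗), v₁ → v₂, so v₂ is exposed. Also p is not an out-neighbour of v₂. Hence (K4) marks px, and λ(xp) ∈ Γ(p).
- **12131.** By (∗), v₂ is not an out-neighbour of v₁. Hence (K4) marks v₂p, whose label is 2 = λ(xp).
- **121321.** In the same way, (K4) marks v₂v₃. Its label is 2 = c(p), so c(p) ∈ B(x, p).
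- **123121.** By Lemma 6, v₂v₃ or v₃p is marked. The first has label 2 = c(p), and the second has label 3 = λ(xp). ∎

**Lemma 8.** *Suppose that x₀ → p₀ and x → p, that neither x₀ nor x has degree 2, and that x₀ and p₀ are hubs. Suppose also that c(x₀) = c(x) and c(p₀) = c(p), and name these colours 1 and 2, respectively. Then one of the following holds:*

*(i) (x, p) is direct;*

*(ii) xp is marked;*

*(iii) there is a path x₀p₀uu′px with colour sequence 121321 or 123121.*

*Proof.* If x = x₀, then p = p₀ and (D1) holds. Otherwise take a shortest path v₀…vₗ from x₀ to x. It has length at most 5. Note that v₁ = p₀ exactly when c(v₁) = 2, and vₗ₋₁ = p exactly when c(vₗ₋₁) = 2.

The colour sequence cannot begin or end with 131, because (∗) would then give x₀ or x a second out-neighbour. Apply Lemma 5, both as stated and with colours 2 and 3 exchanged. The following possibilities remain.

- **121.** Here p = p₀, so (D1) holds.
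- **1231.** The path xv₂p₀ gives (D3).
- **1321.** The colour of p = v₂ is known by (K2) at x₀, so (D1) holds.
- **13231.** The colour of v₂ is known by (K2) at x₀, and the path xv₃v₂ gives (D3).
- **12321.** Lemma 7 gives (ii).
- **121321 or 123121.** This is (iii). ∎

Applying Lemmas 8 and 7 to the representatives chosen in (H1) gives the following.

**Lemma 9.** *If x → p and deg x ≠ 2, then (x, p) is direct or supported.* ∎

The representatives in (H2) control the links.

**Lemma 10.** *Let w be a link with neighbours x and y. Then c(x) ≠ c(y), and at least one of (w, x) and (w, y) is supported.*

*Proof.* Let w₀ be the chosen vertex of the same type as w. Both neighbours of w₀ are hubs, and w is uncovered. By Lemma 6, a shortest path v₀…vₗ from w₀ to w therefore has length 4 or 5.

Name the colours so that c(v₀) = 1 and c(v₁) = 2. The sequence is not 12321, since Lemma 7 would then make w covered. Hence it is 12131, 121321 or 123121, and (w, vₗ₋₁) is supported by Lemma 7.

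Each of these three sequences begins or ends with 121. By (∗), one of w₀ and w has an out-neighbour, so its two neighbours have different colours. Since w₀ and w have the same type, c(x) ≠ c(y). ∎

### 3.3 Lists of size two

Let U be the set of those leaves and links that are not adjacent to any link. The set U is independent: two adjacent members would both be leaves, whereas G is connected and has at least three vertices.

**Lemma 11.** *For each x ∈ V∖U we can compute a set L(x) of at most two colours that contains c(x).*

*Proof.* If x is covered, take the complement of Γ(x).

Next suppose that x is adjacent to a link w, and let y be the other neighbour of w. By Lemma 10, λ(wx) = c(y) and λ(wy) = c(x). Put

$$X=B(w,x)\cup\Gamma(y),\qquad Y=B(w,y)\cup\Gamma(x).$$

By (1), c(y) ∉ X and c(x) ∉ Y. Since (w, x) or (w, y) is supported, c(x) ∈ X or c(y) ∈ Y. If Y is nonempty, let L(x) be its complement. Otherwise let L(x) = X, which contains c(x) and omits c(y).

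In the remaining case, x is uncovered, has degree at least 3, and is adjacent to no link. In particular, Γ(x) = ∅. If |B(a, x)| ≥ 2 for some neighbour a, then (1) gives B(a, x) = {c(a), c(x)}. We take this set as L(x).

Assume instead that |B(a, x)| ≤ 1 for every neighbour a. For each a we compute a colour β(a) such that a → x implies c(x) = β(a).

- If (a, x) is direct, use (2). This includes every covered a, because ax is unmarked and so (D2) holds.
- Otherwise a is uncovered and is not a link, so deg a ≠ 2. By Lemma 9 and Γ(x) = ∅, the relation a → x implies c(x) ∈ B(a, x). Let β(a) be the element of that set, or any colour if it is empty.

Take two neighbours a and a′ of x. At most one is an out-neighbour of x, so a → x or a′ → x. Thus L(x) = {β(a), β(a′)} works. ∎

### 3.4 Predictions and the second part of the advice

Lists of size two do not by themselves give a 2-SAT instance, because the star condition involves four vertices. The next lemma supplies the missing information.

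An edge is *inner* if neither end is a leaf or a link. Its two darts are also called inner. A *prediction* for a dart (x, p) is a statement of the form "c(p) = β" or "λ(xp) = γ", with a specified colour, that is true provided x → p. If x → p fails, any such statement is a prediction.

**Lemma 12.** *With O(log n) further bits of advice, we can compute a prediction for every inner dart.*

*Proof.* Let (x, p) be inner. If it is direct or xp is marked, we have a prediction. This deals with every covered x. We may therefore assume that x is uncovered, that deg x ≥ 3, and, by Lemma 9, that x → p implies that (x, p) is supported.

*Step 1: isolating the critical darts.* Write B = B(x, p) and Γ = Γ(p).

- If |B| ≥ 2 or |Γ| ≥ 2, then (1) determines λ(xp) or c(p). So assume that both sets have at most one element.
- If B = Γ, then by (1) the dart is not supported. Hence x → p fails, and any prediction works.
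- If B = {β} and Γ = ∅, predict c(p) = β.
- If B = ∅ and Γ = {γ}, predict λ(xp) = γ.

It remains to consider B = {β} and Γ = {γ} with β ≠ γ. Let α be the third colour. By (1),

$$(c(x),c(p))\in\{(\alpha,\beta),\ (\gamma,\beta),\ (\beta,\alpha)\}.$$

If β ∉ L(x), then c(p) = β. If γ ∉ L(x), then λ(xp) = γ. Otherwise L(x) = {β, γ}, and we call the dart *critical of class* (α, β, γ). A critical dart is in one of two states:

- *low*, if (c(x), c(p)) = (γ, β);
- *high*, if (c(x), c(p)) = (β, α).

Knowing the state gives a prediction. We treat each of the six classes separately, so fix one.

*Step 2: implications between critical darts.* For each critical dart e = (x, p), fix a walk xpqt witnessing β ∈ B(x, p), and write q(e) = q. There is also a marked edge pr with label γ. We have r ≠ x, since x is uncovered.

Suppose that e is high. Then c(r) = β = c(x), so x → p by (∗). The edge qt has label β, and q is adjacent to p, which has colour α. Hence c(q) = γ and c(t) = α = c(p). By (∗), p → q. The vertices x, r, q are distinct. We have shown that

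$$e\text{ is high}\quad\Longrightarrow\quad x\to p,\quad p\to q(e),\quad c(q(e))=\gamma,\quad \deg p\ge3. \tag{3}$$

Define a computable digraph D whose nodes are the critical darts of the fixed class. It has an arc from e = (x, p) to e′ = (x′, p′) if G contains a path xpuu′p′x′ with u ≠ q(e).

If there is such an arc and e is high, then e′ is high. Indeed, (3) and Lemma 4(a) and (c) give c(u) = β and c(u′) = γ. If e′ were low, the path uu′p′x′ would be coloured βγβγ.

Let R(e) be the set of nodes reachable from e in D, including e. If e is high, then so is every member of R(e).

*Step 3: an extremal representative.* The advice states whether the class contains a high dart. If it does not, we are done. Otherwise the advice names a high dart e₀ = (x₀, p₀) for which |R(e₀)| is maximum among high darts. It also makes x₀ and p₀ hubs.

Recompute the known colours, marked edges and direct darts with these additional hubs. All other objects, including the links, U, the lists, the critical darts and D, stay as they were.

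Let e = (x, p) be a high dart of the class that is still not direct and whose edge is still unmarked. By (3), Lemma 8 applies to e₀ and e. It gives a path x₀p₀uu′px coloured βαβγαβ or βαγβαβ.

- In the first case c(u) = β, so u ≠ q(e₀). Thus D has an arc from e₀ to e.
- In the second case c(u′) = β, so u′ ≠ q(e). Thus D has an arc from e to e₀, and R(e) ⊇ R(e₀). By maximality, R(e) = R(e₀).

In both cases e ∈ R(e₀).

We can now handle the whole class. The darts in R(e₀) are high. Darts that are now direct, or whose edges are now marked, have predictions. All remaining darts are low. ∎

### 3.5 The 2-SAT instance

Introduce a variable f(v) ∈ L(v) for each v ∈ V∖U, and a Boolean variable A(x, p) for each inner dart. The intended meaning of A(x, p) is x → p.

For an inner dart (x, p), put

- P(x, p) = N(x) ∖ (U ∪ {p}),
- Q(x) = {y : xwy is a path and w is a link}.

Neighbours of links lie outside U, so Q(x) ⊆ V∖U. Impose the following constraints.

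- **(C1)** f(u) ≠ f(v) whenever uv is an edge of G − U, or u and v are the two neighbours of a link.
- **(C2)** For each inner edge xp, at least one of A(x, p) and A(p, x) is true. If deg x ≥ 3, no two distinct variables A(x, p) and A(x, p′) are both true.
- **(C3)** If the prediction for (x, p) is c(p) = β, then A(x, p) implies that f(v) = β for all v ∈ {p} ∪ Q(x), and that f(w) ≠ β for all w ∈ P(x, p).
- **(C4)** If the prediction for (x, p) is λ(xp) = γ, then A(x, p) implies that f(v) ≠ γ for all v ∈ {x, p} ∪ Q(x), and that f(w) = γ for all w ∈ P(x, p).

Each variable has at most two values, and each constraint is a conjunction of conditions on at most two variables. So this is a 2-SAT instance of polynomial size.

**The instance is satisfiable.** Set f = c on V∖U, and let A(x, p) be true exactly when x → p. Lemmas 10 and 4 give (C1) and (C2).

Suppose that (x, p) is inner and x → p. Every w ∈ P(x, p) has colour λ(xp). If y ∈ Q(x) through a link w, then w ≠ p, and Lemmas 10 and 4(a) give c(y) = λ(xw) = c(p). Since the prediction for (x, p) is true, (C3) and (C4) hold.

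**Every solution gives a star 3-colouring.** Extend f to the independent set U as follows.

- A link in U receives the colour used by neither of its neighbours. This is well defined by (C1).
- Consider a leaf in U with neighbour x. At most one variable A(x, p) is true: this follows from (C2) if deg x ≥ 3, and otherwise x has at most one inner edge. If A(x, p) is true, give the leaf the colour different from f(x) and f(p). If no such variable is true, give it any colour different from f(x).

The resulting colouring f is proper. We verify the criterion of Lemma 4, with → now referring to f.

Every leaf or link w satisfies w → v for each of its neighbours v. This deals with all edges that are not inner.

For an inner edge xp, we may assume by (C2) that A(x, p) is true. Let w ≠ p be a neighbour of x. We show that f(w) ≠ f(p).

- If w ∉ U, this follows from (C3) or (C4).
- If w is a leaf in U, it follows from our choice of its colour.
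- Suppose that w is a link with other neighbour y. Under (C3), f(w) ≠ f(y) = β = f(p). Under (C4), f(x) and f(y) are the two colours other than γ, so f(w) = γ ≠ f(p).

Thus x → p, and f is a star 3-colouring.

The procedure uses O(log n) bits of advice and runs in polynomial time. This proves Theorem 1. ∎

## 4. Hardness in diameter 6

*Proof of Theorem 2.* Membership in NP is clear. We reduce from Not-All-Equal 3-SAT, which is NP-complete [8]. An instance is a nonempty set of clauses, each with three literals. We seek a map φ from literals to {1, 2} such that φ(x) ≠ φ(¬x) for every variable x, and φ is not constant on any clause.

**Construction.** Build a graph H with a distinguished vertex z.

1. For each literal ℓ, of either sign, add a vertex a(ℓ) adjacent to z, and a leaf adjacent to a(ℓ). The neighbours of a(ℓ) other than z are the *ports* of ℓ. To create a new port of ℓ means to add a new vertex adjacent to a(ℓ).
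2. For each variable x, create a new port of x and a new port of ¬x. Add two *negation vertices*, each adjacent to both of these ports.
3. For each clause (ℓ₀, ℓ₁, ℓ₂), add a separate gadget. For j = 1, 2, create a new port of ¬ℓ₀ and a new port of ℓⱼ, and add a vertex sⱼ adjacent to both. Add vertices pⱼ, tⱼ, yⱼ and edges sⱼpⱼ, pⱼtⱼ, tⱼz, pⱼyⱼ. Finally add the edge y₁y₂.

Let G consist of two copies of H with their vertices z identified. The vertices a(ℓ) and tⱼ are adjacent to z. The ports and the vertices pⱼ are at distance 2 from z, and all remaining vertices other than z are at distance 3. Thus G has radius at most 3.

**From a colouring to an assignment.** Let c be a star 3-colouring of G with c(z) = 3. Since deg z ≥ 3, the vertex z has at most one out-neighbour. Work in a copy of H that contains none. In this copy, every neighbour v of z satisfies v → z.

By Lemma 4(a), all ports and all vertices pⱼ have colours in {1, 2}, and all ports of a literal ℓ have the same colour. Call this colour φ(ℓ).

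Each literal ℓ has at least two ports, so every port b of ℓ satisfies b → a(ℓ). Hence every other neighbour of b has colour 3. In particular, all negation vertices and all vertices sⱼ have colour 3. The 4-cycle of step 2 is not 2-coloured, so φ(x) ≠ φ(¬x).

Consider a clause. If c(y₁) ≠ 3, then c(y₁) = c(t₁). In that case y₁ → p₁ by (∗), and so c(y₂) = 3. Thus c(yⱼ) = 3 = c(sⱼ) for some j. By (∗), sⱼ → pⱼ, so the two ports adjacent to sⱼ have the same colour. Therefore φ(ℓⱼ) = φ(¬ℓ₀) ≠ φ(ℓ₀), as required.

**From an assignment to a colouring.** Given a solution φ, colour both copies as follows. Give colour 3 to z, the negation vertices and all vertices sⱼ. Give the ports of ℓ colour φ(ℓ), and give a(ℓ) the other colour in {1, 2}.

For each clause, by the symmetry of its gadget, assume that φ(ℓ₁) ≠ φ(ℓ₀). Set

$$c(p_1)=c(p_2)=\varphi(\ell_0),\qquad c(t_1)=c(t_2)=c(y_2)=\varphi(\ell_1),\qquad c(y_1)=3.$$

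This colouring is proper, and every vertex of degree 2 has differently coloured neighbours. So the criterion of Lemma 4 holds for every edge with an end of degree at most 2. The remaining edges are of three kinds.

- We have a(ℓ) → z, since no port has colour 3.
- We have s₁ → p₁, since both ports adjacent to s₁ have colour φ(ℓ₁).
- We have p₂ → s₂, since t₂ and y₂ have colour φ(ℓ₁).

Hence c is a star 3-colouring. ∎

## 5. Acyclic 3-colouring in diameter 3

A *2-orientation* of a graph gives each edge one direction so that every vertex has out-degree at most 2. In this section, "out-neighbour" refers to such an orientation.

Every acyclically 3-colourable graph has a 2-orientation. To see this, root every component of each of the three 2-coloured forests and orient its edges towards the root. Each vertex lies in two of these forests and has out-degree at most 1 in each.

A 2-orientation can be found in polynomial time whenever one exists. Give each vertex two slots, and use bipartite matching to assign each edge to a slot at one of its ends.

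### 5.1 Logarithmic treewidth

**Lemma 13.** *Given a graph G of diameter at most 3 with a 2-orientation, we can compute in polynomial time a tree decomposition of G of width at most 840 ln n + 7.*

*Proof.* We build a vertex set S, starting from S = ∅. Let W be the set of vertices outside S that have no out-neighbour in S, and put w = |W|. For each vertex x, let

$$I(x)=\{v\in W: v=x\text{ or }x\text{ is an out-neighbour of }v\}.$$

Adding x to S removes exactly I(x) from W. Let Δ be the maximum size of a set I(x).

*Claim. If w > 4|S|, then Δ ≥ w/168.*

Let W′ be obtained from W by removing the out-neighbours of vertices of S. Then |W′| ≥ w − 2|S| ≥ w/2. No vertex of W′ is in S or adjacent to S. Hence every path of length at most 3 between vertices of W′ avoids S.

For each ordered pair (u, v) of vertices of W′, including u = v, fix such a path. We count these pairs, allowing ourselves to exchange u and v.

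First suppose that no internal vertex has both its path edges directed away from it. Then the path consists of directed paths from u and from v to a common vertex x. One of them, say the one from v, has length at most 1, so v ∈ I(x). There are at most w choices for u, then 1 + 2 + 4 + 8 = 15 for x, and then Δ for v. This gives at most 15wΔ pairs.

Otherwise some internal vertex s has both its path edges directed away from it. These are all its outgoing edges, and the path avoids S, so s ∈ W. The vertex s is adjacent on the path to an end, say u. Let s′ be its other out-neighbour. Then v is equal or adjacent to s′. So v ∈ I(x), where x is s′ or an out-neighbour of s′. There are at most w choices for s, then 2 for u, then 3 for x, and then Δ for v. This gives at most 6wΔ pairs.

Accounting for the exchange of u and v, we obtain

$$w^2/4\le |W'|^2\le 2(15+6)\,w\Delta,$$

which proves the claim.

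While w > 4|S|, add to S a vertex x with |I(x)| = Δ. Each step multiplies w by at most 1 − 1/168. The process therefore stops with |S| ≤ 168 ln n + 1 and w ≤ 4|S|.

Put X = S ∪ W, so that |X| ≤ 840 ln n + 5. Every vertex outside X has an out-neighbour in S. Thus all out-degrees in G − X are at most 1, and each component of G − X has at most one cycle. Take a tree decomposition of G − X of width at most 2, and add X to every bag. ∎

### 5.2 A single-exponential algorithm

We use the following theorem of Bodlaender, Cygan, Kratsch and Nederlof [2]. A *feedback vertex set* is a set of vertices whose deletion leaves a forest.

> Given an N-vertex graph and a tree decomposition of width t, the minimum size of a feedback vertex set can be computed deterministically in time $2^{O(t)}N^{O(1)}$.

**Lemma 14.** *Given a graph G and a tree decomposition of width t, Acyclic 3-Colouring can be decided in time* $2^{O(t)}n^{O(1)}$.

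*Proof.* Construct a graph H as follows. For each vertex v of G and each colour i, create three vertices vᵢ, vᵢ′, vᵢ″. Keeping vᵢ will mean that v does not have colour i. Keeping vᵢ′ and vᵢ″ will mean that it does.

For every edge uv of G and every i, add the edge uᵢvᵢ. Declare the following pairs to be *conflicts*:

1. vᵢ with each of vᵢ′ and vᵢ″;
2. each of vᵢ′, vᵢ″ with each of vⱼ′, vⱼ″, for i ≠ j;
3. uᵢ′ with vᵢ′, for every edge uv of G.

For every conflict, join its two vertices by an edge and give them a private common neighbour of degree 2.

To obtain a tree decomposition of H, replace each v in each bag by its nine vertices, and attach a bag of size 3 for each private vertex. The width is at most 9t + 8. It now suffices to show that G is acyclically 3-colourable if and only if H has a feedback vertex set of size at most 5n.

Suppose that c is an acyclic 3-colouring of G. If c(v) = i and {i, j, k} = {1, 2, 3}, keep

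$$\{v_i',\ v_i'',\ v_j,\ v_k\} \tag{4}$$

and delete the other five vertices belonging to v. No conflict is kept, so no remaining cycle passes through a private vertex. The other remaining vertices induce disjoint copies of the three 2-coloured forests of G, together with isolated vertices. Hence the 5n deleted vertices form a feedback vertex set.

Conversely, let F be a feedback vertex set of size at most 5n. We may assume that F contains no private vertex, since such a vertex can be replaced by either of its neighbours. Every conflict lies in a triangle with a private vertex, so H − F contains no conflict.

Among the nine vertices belonging to v, a conflict-free set has size at most 4, with equality only for the sets (4). Since |F| ≤ 5n, equality holds for every v. Define c(v) = i accordingly. The conflicts of the third kind show that c is proper. For each i, the surviving vertices of the form vᵢ induce a copy of G − c⁻¹(i), which must be a forest. Thus c is acyclic. ∎

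*Proof of Theorem 3.* Let G have diameter at most 3. If G has no 2-orientation, reject. Otherwise Lemma 13 gives a tree decomposition of width O(log n), and Lemma 14 decides the problem in polynomial time. ∎
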